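\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\operatorname{Re}}
\newcommand{\hv}{\hat v}
\newcommand{\pp}{\mathsf p}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Stability of von Neumann--Richtmyer shocks]{Linear stability of von Neumann--Richtmyer\\ shocks of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the shock profile of von Neumann and Richtmyer, for an ideal gas with quadratic artificial viscosity, is linearly stable for every adiabatic constant $\gamma>1$ and every shock strength. An exact energy identity in integrated coordinates excludes growing and oscillatory modes when the downstream Mach number is at least $1/3$, which is always the case if $\gamma\ge 9/7$. A second estimate, for an effective velocity, excludes them for all remaining shocks.

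We then bound the resolvent at high frequencies and deduce that localized solutions of the linearized equations converge on bounded sets, at an exponential rate, to an explicit multiple of the translational mode. The proofs are analytical throughout.
\end{abstract}

\maketitle

\section{Introduction}

We study planar flow of an ideal gas with the artificial viscosity of von Neumann and Richtmyer \cite{vNR}. In a Lagrangian mass coordinate the equations are
\begin{equation}\label{vnr}
\begin{split}
v_t-u_x&=0,\\
u_t+(p+q)_x&=0,\\
E_t+((p+q)u)_x&=0,
\end{split}
\end{equation}
with
\[
E=e+\frac{u^2}{2},\qquad p=\frac{\Gamma e}{v},\qquad q=-\ell^2\,\frac{u_x|u_x|}{v}.
\]
Here $v$, $u$ and $e$ denote specific volume, velocity and internal energy, $\gamma=\Gamma+1>1$ is the adiabatic constant, and $\ell>0$ is a constant, in practice comparable to the mesh size.

This system is the origin of shock capturing by artificial viscosity; see \cite{ML} for its history and present use. Von Neumann and Richtmyer showed that it replaces each shock by half a period of a sine wave, whose width does not depend on the shock strength. They also tested the differential equations for stability by freezing the coefficients and considering short waves. That test says nothing about perturbations whose wavelength is comparable to the width of the layer, or about the scattering of sound and entropy waves by the layer. We know of no proof in the literature that their profile is stable.

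Much more is known for Newtonian viscosity. Energy estimates for integrated perturbations of weak shocks go back to Matsumura and Nishihara \cite{MN}, Kawashima and Matsumura \cite{KM}, and Goodman \cite{Go}. Mascia and Zumbrun \cite{MZ} reduced stability at any amplitude to a spectral condition, which was checked numerically for the ideal gas by Humpherys, Lyng and Zumbrun \cite{HLZ}. For barotropic gases, Vasseur and Yao \cite{VY} and He and Huang \cite{HH} proved stability at all amplitudes by means of an effective velocity. When the energy equation is retained, the large-amplitude theorems are recent and cover restricted ranges. Humpherys \cite{Hu} treats sufficiently strong shocks for $1<\gamma<3$ and a range of heat conductivities, and Chang, Xu and Zhao \cite{CXZ} treat a family of Becker profiles with $\gamma$ near $2$.

None of these results applies to \eqref{vnr}. The linearized viscosity vanishes identically outside the layer and degenerates linearly at its edges. The edges are therefore singular points of the eigenvalue equations, and they contribute boundary terms to energy estimates that the dissipation does not control.

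{\bf Results and method.}
We show that {\it for every $\gamma>1$ and every shock strength} the linearized equations have no growing or oscillatory modes (Theorem \ref{main}). Moreover, solutions with exponentially localized $L^2$ data converge exponentially fast, on bounded sets, to an infinitesimal translation of the profile (Theorem \ref{decay}). No zero-mass condition is imposed.

The first step is an exact identity for an energy of the type used in \cite{KM}. We factor its viscous part by dividing the velocity by the total pressure; a related factorization, by the translational mode, appears in \cite{Hu}. The interior terms have a good sign for all parameters. The boundary term has a good sign exactly when the downstream Mach number is at least $1/3$. Below that value we use the identity instead as an a priori bound on a hypothetical mode, and combine it with the effective velocity of \cite{VY,HH}. The weight of the barotropic theory can change sign here, so we use different weights on the supersonic and subsonic halves of the layer.

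{\bf Scope and open problems.}
The results also hold if $q$ is switched off in expansion, since the profile and its linearization are unchanged. They hold for the stiffened gas $p=\Gamma e/v-\gamma p_\infty$, which reduces to \eqref{vnr} on replacing $(p,e)$ by $(p+p_\infty,e-p_\infty v)$. We do not prove nonlinear stability, which would require control of the outgoing waves in a region without linear dissipation. Nor do we treat the difference scheme, or the additional linear viscosity of Landshoff \cite{La}.

\section{Background}

A shock profile is a nonconstant $C^1$ traveling wave $\hat w=(\hv,\hat u,\hat E)$ of nonzero speed, whose end-states have positive volume and pressure. By a reflection, a Galilean change of velocity, and scalings of $x$, $t$ and $v$, we may assume that $\ell=1$, that the speed is $-1$, and that $v_-+p_-=1$ and $u_-=-p_-$. We work in the frame of the wave, so that $\partial_t$ becomes $\partial_t+\partial_x$.

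Let $P=\hat p+\hat q$ be the total pressure. Integrating the profile equations gives $\hv=1-P$, $\hat u=-P$, $\hat e=P^2/2+\text{const}$, and
\begin{equation}\label{profile}
P'|P'|=\Pi:=P\hv-\Gamma\hat e=\frac{\gamma+1}{2}(P-p_-)(p_+-P),
\end{equation}
where $p_-+p_+=2/(\gamma+1)$. Up to translation, $P=p_\pm$ for $\pm x\ge L$, and
\begin{equation}\label{sine}
P=P_0(1+\delta\sin\omega x)\quad\text{for } |x|\le L,
\end{equation}
where
\[
P_0=\frac1{\gamma+1},\qquad \omega^2=\frac{\gamma+1}{2},\qquad L=\frac{\pi}{2\omega},\qquad \delta=\frac{p_+-p_-}{p_++p_-}.
\]
The strength $\delta$ ranges over $(0,1)$. We call $[-L,L]$ the layer, and write
\[
r=2P',\qquad h=\frac{P'}{P},\qquad m=\frac{\hv}{P}.
\]
In the layer, $0<P<1$ and $0\le\Pi<P\hv$, and
\begin{equation}\label{ids}
r'=2P''=\hv-\gamma P,\qquad 2P'''=-(\gamma+1)P',\qquad m'=-(m+1)h.
\end{equation}
The Mach numbers of the end-states satisfy $m(\pm L)=\gamma M_\pm^2$, and $M_->1>M_+$. We abbreviate $M=M_+$, so that
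\begin{equation}\label{mach}
M^2=\frac{\gamma-\delta}{\gamma(1+\delta)}>\frac{\Gamma}{2\gamma}.
\end{equation}

From now on $w=(v,u,E)$ denotes a perturbation. The linearized equations are $w_t=\cL w:=-\Phi(w)'$, where
\begin{equation}\label{lin}
\begin{split}
\Phi(w)&=\big(v-u,\ u+\pp,\ E+P(u-\pp)\big),\\
\hv\,\pp&=\Gamma(E+Pu)-Pv-ru'.
\end{split}
\end{equation}
Outside the layer this is a hyperbolic system with constant coefficients. Its speeds are $1$ and $1\pm1/M_-$ on the left, and $1$ and $1\pm1/M$ on the right. All three characteristic components on the left move toward the layer, and we call them {\it incoming}. On the right the only incoming component is
\begin{equation}\label{inc}
I(w)=v-\Gamma\Big(\frac{E}{p_+}+u\Big)+\gamma Mu,
\end{equation}
and the other two are {\it outgoing}.

Fix $\eta>0$, and let $\cX$ be the Hilbert space with norm
\[
\|w\|^2=\int_{-L}^L|w|^2+\int_{|x|>L}e^{2\eta|x|}|w_{\rm in}|^2+\int_{x>L}e^{-2\eta x}|w_{\rm out}|^2.
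\]
The domain of $\cL$ consists of all $w\in\cX$ with $ru'\in L^2(-L,L)$, $\Phi(w)\in H^1_{\rm loc}(\mathbb R)$ and $\Phi(w)'\in\cX$. Thus only continuity of the fluxes is imposed at the edges. By Lemma \ref{edge}, every such $w$ lies in $H^1_{\rm loc}(\mathbb R)$, and $ru'$ is continuous and vanishes at $\pm L$.

An {\it unstable mode} is a nonzero element of the domain with
\[
\cL w=\lambda w,\qquad \R\lambda\ge0,\quad\lambda\ne0.
\]
The profile is {\it spectrally stable} if there is none. A component with speed $c$ is a multiple of $e^{-\lambda x/c}$ outside the layer, so for such $\lambda$, membership in $\cX$ means exactly that the incoming components vanish. The definition is therefore independent of $\eta$. It covers all $L^2$ eigenfunctions with these values of $\lambda$, and also time-periodic solutions that radiate downstream.

Given an unstable mode, we pass to integrated coordinates as in \cite{MN,KM,Go}. Put
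\[
(V,U,\mathcal E)(x)=\int_{-L}^xw=-\lambda^{-1}\Phi(w)(x),\qquad T=\frac{\mathcal E}{P}+U.
\]
Then $\pp=-(\lambda U+U')$ and $E+Pu=(PT)'-P'U$, and \eqref{lin} gives
\begin{subequations}\label{ep}
\begin{align}
\lambda V+V'&=U',\label{ep1}\\
m(\lambda U+U')&=V'-\Gamma T'+\Gamma h(U-T)+2hU'',\label{ep2}\\
\lambda T+T'&=-U'+h(U-T).\label{ep3}
\end{align}
\end{subequations}
This system is regular in $(-L,L)$, and $V,U,T\in C^1[-L,L]$. Lemma \ref{edge}(iii) gives
\begin{equation}\label{left}
V,U,T=O(r^2),\qquad V',U'=O(r)\qquad\text{as }x\to-L,
\end{equation}
and the absence of an incoming wave on the right gives
\begin{equation}\label{right}
V-\Gamma T+\gamma MU=0\quad\text{at }x=L.
\end{equation}
Note that $U$ cannot vanish identically on an interval $[-L,x_0]$ with $x_0>-L$. Otherwise $V$ and $T$ would vanish there by \eqref{ep1} and \eqref{ep3}. By uniqueness all three would vanish in the whole layer, and then $w=0$.

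\section{Stability for downstream Mach number at least $1/3$}

In this section we derive an identity that is valid for every shock. By itself it settles, at all strengths, the monatomic and diatomic cases $\gamma=5/3$ and $\gamma=7/5$.

\begin{lemma}\label{identity}
For a solution of \eqref{ep} in the layer, set $N=|V|^2+m|U|^2+\Gamma|T|^2$ and
\begin{equation}\label{F}
F=\frac12|V-U|^2+\frac\Gamma2|T+U|^2+(m-\gamma+h^2)|U|^2-h(|U|^2)'.
\end{equation}
Then
\begin{equation}\label{Fprime}
F'=-(\R\lambda)N-h\big(2|U'-hU|^2+2|U|^2+\Gamma|T|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Multiply the equations \eqref{ep} by $\bar V$, $\bar U$ and $\Gamma\bar T$ respectively, and add the real parts. The result is
\begin{multline*}
(\R\lambda)N+\Big(\frac N2-\R\,\bar U(V-\Gamma T)\Big)'\\
=\frac{m'}2|U|^2+\Gamma h(|U|^2-|T|^2)+2h\R\,\bar UU''.
\end{multline*}
For the last term we have
\begin{multline*}
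2h\R\,\bar UU''=\big(h(|U|^2)'-(h'+2h^2)|U|^2\big)'\\
-2h|U'-hU|^2+(h''+4hh'+2h^3)|U|^2.
\end{multline*}
By \eqref{ids}, $h'+2h^2=(m-\gamma)/2+h^2$, so the differentiated terms combine to give $F'$. Also
\[
h''+4hh'+2h^3=\frac{P'''+hP''}{P}=\frac h2(m-2\gamma-1).
\]
The remaining coefficient of $|U|^2$ is therefore
\[
h\Big(-\frac{m+1}2+\Gamma+\frac{m-2\gamma-1}{2}\Big)=-2h.\qedhere
\]
\end{proof}

\begin{theorem}\label{first}
Every unstable mode satisfies
\begin{equation}\label{D}
0<D:=\int_{-L}^L2h\big(|U'-hU|^2+|U|^2\big)\le\frac\gamma2(1+M)(1-3M)|U(L)|^2.
\end{equation}
Hence the profile is spectrally stable if $M\ge1/3$. In particular, it is spectrally stable at every strength if $\gamma\ge9/7$.
\end{theorem}

\begin{proof}
We have $D>0$ because $U\not\equiv0$, and $F(-L)=0$ by \eqref{left}. At $x=L$ we use $h=0$, $m=\gamma M^2$, condition \eqref{right}, and the identity
\[
|V-U|^2+\Gamma|T+U|^2=\frac1\gamma|V-\Gamma T-\gamma U|^2+\frac\Gamma\gamma|V+T|^2.
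\]
They give
\[
F(L)\ge\Big(\frac\gamma2(1+M)^2+\gamma(M^2-1)\Big)|U(L)|^2=\frac\gamma2(1+M)(3M-1)|U(L)|^2.
\]
Integrating \eqref{Fprime} yields \eqref{D}. The last assertion follows from \eqref{mach}.
\end{proof}

Since $1/h$ is not integrable at $L$, no trace inequality bounds $|U(L)|^2$ by $D$. To go below $M=1/3$ we must use the equations again.

\section{Stability of the remaining shocks}\label{rest}

Throughout this section we suppose that $M<1/3$ and that an unstable mode exists. By \eqref{D} we may normalize it so that $|U(L)|=1$. Put
\[
\eps=\frac\Gamma\gamma,\qquad Q=\frac{D}{\delta^2}.
\]
In Appendix \ref{machapp} we deduce from \eqref{mach} and \eqref{D} that
\begin{equation}\label{par}
\eps\le2M^2\delta^2\le\frac29\delta^2,\qquad\gamma\le\frac97,\qquad\delta\ge\frac{8\gamma}{9+\gamma},
\end{equation}
and
\begin{equation}\label{budget}
MD\le\frac1{18},\qquad M\sqrt D\le\frac19.
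\end{equation}
We will show that $\R\,V\bar U$ is nearly nonnegative across the layer, and that this is incompatible with \eqref{right}.

\begin{lemma}\label{trace}
The ratio $|U|^2/(P\Pi)$ is nondecreasing on $(-L,L)$. Furthermore, with $y=\omega x$ and $Y=P_0U/P$,
\begin{equation}\label{tr}
|U(0)|^2\le\frac Q2,\qquad J:=\int_0^{\pi/2}|Y|\sin y\,dy\le\frac23\sqrt Q.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Fprime} and \eqref{left}, $F\le0$. Hence $h(|U|^2)'\ge(m-\gamma+h^2)|U|^2$. This is the first assertion, because $(m-\gamma+h^2)/h=(\log P\Pi)'$.

Next, $U'-hU=PY'/P_0$. Since $\omega\ge1$ and $1+\delta\sin y\ge\delta(1+\sin y)$, the part of $D$ over $[0,L]$ gives
\[
\int_0^{\pi/2}(1+\sin y)\cos y\,\big(|Y_y|^2+|Y|^2\big)\,dy\le\frac Q2.
\]
The first bound in \eqref{tr} follows from $|U(0)|^2=-\int_0^{\pi/2}(|Y|^2\cos^2y)_y\,dy$ and
\[
2|Y||Y_y|\cos y\le(1-\sin y)|Y|^2+(1+\sin y)|Y_y|^2.
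\]
For the second, the function $\sin y+\cos y-1$ vanishes at both endpoints and lies between $0$ and $\sin y\cos y$. Integration by parts gives
\[
J\le\int_0^{\pi/2}\big(|Y|+|Y_y|\sin y\big)\cos y\,dy,
\]
and the Cauchy--Schwarz inequality then gives
\[
J^2\le\frac Q2\int_0^1\frac{1+s^2}{1+s}\,ds=\Big(\log2-\frac14\Big)Q\le\frac49Q.\qedhere
\]
\end{proof}

We now introduce an effective velocity $H$ and two entropy variables $S$ and $\Sigma$:
\begin{gather*}
\kappa=\frac r{\hv},\qquad\phi=\kappa V',\qquad H=U-\phi,\\
S=P(V+T),\qquad\Sigma=S'-P'V.
\end{gather*}
Equations \eqref{ep1} and \eqref{ep3} give
\begin{equation}\label{ent}
\lambda S+S'=P'(V+U),\qquad\lambda\Sigma+\Sigma'=\frac{\hv}2\phi+P''U.
\end{equation}
Both $S$ and $\Sigma=P'U-\lambda S$ vanish at $-L$. Because $\R\lambda\ge0$, the increase of $|S|$ or $|\Sigma|$ over an interval is at most the integral of the modulus of the corresponding right-hand side.

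Equation \eqref{ep2} can be written as
\[
\hv(\lambda U+U')=\gamma PV'+\Gamma(P'U-\Sigma)+rU''.
\]
Since $\lambda\phi+\phi'=\kappa U''+\kappa'V'$, we obtain
\begin{equation}\label{H}
\lambda H+H'=\frac k\kappa\phi+\frac\Gamma{\hv}(P'U-\Sigma),
\end{equation}
where
\[
k=\frac n{\hv}-\frac{2\Pi}{\hv^2},\qquad n=2\gamma P-\hv.
\]
From $\Pi<P\hv$ we get $k>-1$. For $x\le0$ we have $\gamma P\le\hv$, with equality at $x=0$, and so $k\le1$ there.

Define the continuous weight $b$ by $b=1$ for $x\le0$ and $b=\hv/n$ for $x\ge0$, and let
\begin{equation}\label{G}
2G=|V|^2-2\R\,V\bar U+b|H|^2=|V-U|^2+b|H|^2-|U|^2.
\end{equation}
Differentiating, using \eqref{ep1} and \eqref{H}, and discarding the terms with $\R\lambda$, we find
\begin{equation}\label{Gprime}
G'\le-\frac B\kappa+\frac{\Gamma b}{\hv}|P'U-\Sigma||H|,
\end{equation}
where
\[
B=\R\,\phi\bar U-bk\R\,\phi\bar H-\frac{\kappa b'}2|H|^2.
\]

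\begin{lemma}[Supersonic half]\label{super}
We have
\[
G(0)\le1.39\,\eps Q,\qquad|\Sigma(0)|\le\frac23\sqrt Q,\qquad\int_{-L}^0h|V-U|^2\le\frac34Q.
\]
\end{lemma}

\begin{proof}
Let $x\le0$. Since $|k|\le1$,
\[
B=\frac{1-k}2\big(|U|^2-|H|^2\big)+\frac{1+k}2|\phi|^2\ge-(1-k)G.
\]
By \eqref{ids}, $(1-k)/\kappa=(\log(\Pi/\hv))'$. By \eqref{left}, $G/\Pi\to0$ as $x\to-L$. Hence \eqref{Gprime} integrates to
\begin{equation}\label{Gleft}
\frac{\hv G}{\Pi}(x)\le\Gamma\int_{-L}^x\frac{|P'U-\Sigma||H|}{\Pi}.
\end{equation}

Set
\[
\cU=|U(0)|\,\frac{\sqrt P\,P'}{\sqrt{P_0}\,P'(0)}.
\]
Lemma \ref{trace} gives $|U|\le\cU$ on $[-L,0]$; in particular $U(0)\ne0$. Let $\Lambda$ be the least constant such that $|H|^2+|V-U|^2\le\Lambda^2\cU^2$ on this interval. It is finite by \eqref{left}, and $|\phi|\le(1+\Lambda)\cU$.

The quotient
\[
\frac1\Pi\int_{-L}^x\hv P'=\frac{2-P-p_-}{(\gamma+1)(p_+-P)}
\]
increases with $P$. By \eqref{par}, its value at $x=0$ is
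\[
\frac{2\gamma/\delta+1}{\gamma+1}\le\frac{13+\gamma}{4(\gamma+1)}\le\frac74.
\]
Since $\cU/P'$ is increasing and $P''\ge0$, equation \eqref{ent} gives
\[
|\Sigma|\le\frac{\cU}{P'}\int_{-L}^x\Big(\frac{1+\Lambda}2\hv+P''\Big)P'\le\Big(\frac78(1+\Lambda)+\frac12\Big)P'\cU.
\]
Thus $|P'U-\Sigma|\le\frac18(19+7\Lambda)P'\cU$. We insert this in \eqref{Gleft}. Using that $\cU^2/\Pi$ is proportional to $P$ and that $\Gamma P/\hv\le\eps$, we get
\begin{equation}\label{boot}
2G\le\frac\eps8\Lambda(19+7\Lambda)\,\cU^2.
\end{equation}
Together with \eqref{G} and $\eps\le2/9$, this implies $\Lambda^2\le1+\Lambda(19+7\Lambda)/36$. Hence $\Lambda<3/2$.

Now \eqref{boot} and \eqref{tr} give $G(0)\le\frac{177}{128}\eps Q\le1.39\,\eps Q$. To bound $\Sigma(0)$ we return to \eqref{ent} and use $\hv\sqrt P\le2/(3\sqrt3)$, $P'(0)=P_0\delta\omega\le1/2$ and $\omega^2P_0=1/2$. The result is
\[
|\Sigma(0)|\le\Big(\frac54\cdot\frac{2\sqrt2}{3\sqrt3}+\frac14\Big)|U(0)|\le0.94\sqrt{Q/2}\le\frac23\sqrt Q.
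\]
Finally, $\int_{-L}^0h\,\cU^2=\frac23\delta|U(0)|^2\le Q/3$, which gives the third bound.
\end{proof}

\begin{lemma}[Subsonic half]\label{sub}
For $0\le x\le L$ we have $G(x)\le\frac92\eps Q$.
\end{lemma}

\begin{proof}
Put $j=\Pi/(\hv n)$, so that $0\le j\le1/n$. For $x\ge0$ we have $bk=1-2j$ and $b'=-2\gamma P'/n^2$. Therefore
\[
B=|\phi|^2+2j\R\,\phi\bar H+\frac{2\gamma j}n|H|^2\ge\frac13|\phi|^2+\Big(2\gamma-\frac32\Big)\frac jn|H|^2.
\]
As $2\gamma-3/2\ge\gamma^2/2$ for $1\le\gamma\le3$, inequality \eqref{Gprime} becomes
\begin{equation}\label{Gright}
G'\le-\frac{|\phi|^2}{3\kappa}-\frac{\gamma^2P'}{4n^2}|H|^2+\frac\Gamma n\big(P'|U|+|\Sigma|\big)|H|.
\end{equation}
Fix $x\in[0,L]$. Integrals without limits will be taken over $[0,x]$ in the original variable. Define $\alpha,\beta\ge0$ by
\[
\int\frac{|\phi|^2}\kappa=\eps Q\alpha^2,\qquad\int\frac{\gamma^2P'}{n^2}|H|^2=\eps Q\beta^2.
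\]

We first bound $\Sigma$. Since $|P''|=\frac\delta2\sin y$ and $|U|\le2|Y|$, we have $\int|P''U|\le J$. Also $\int\hv^2\kappa\le\hv(0)^2\le(9/16)^2$. From \eqref{ent} and Lemmas \ref{trace} and \ref{super},
\begin{equation}\label{Sig}
\sup_{[0,x]}|\Sigma|\le\frac43\sqrt Q+\frac9{32}\sqrt{\eps Q}\,\alpha\le\frac43\Big(1+\frac\alpha{10}\Big)\sqrt Q.
\end{equation}

Next we bound $\int\Gamma|H|/n$. The dissipation of $H$ degenerates at $L$, so we split
\[
|H|\le|H|\cos^2y+|U|\sin^2y+|\phi|\sin^2y.
\]
For the first piece, $\int_0^L(\cos^4y)/P'\,dx=4/(3\delta)$ and $\eps/\delta\le2/9$. Thus
\begin{equation}\label{p1}
\int\frac\Gamma n|H|\cos^2y\le\Big(\frac{4\eps}{3\delta}\Big)^{1/2}\eps\sqrt Q\,\beta\le0.55\,\eps\sqrt Q\,\beta.
\end{equation}
For the other two, note that $n/(\gamma P)=2-m/\gamma$ is a concave function of $\sin y$. It equals $1$ at $y=0$ and $2-M^2\ge17/9$ at $y=\pi/2$. Consequently
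\[
\frac{\Gamma\sin y}{n}\le\frac{9\eps}{17P}.
\]
With $1/(P_0\omega)=2\omega\le2\sqrt{8/7}$, this gives
\begin{equation}\label{p2}
\int\frac\Gamma n|U|\sin^2y\le\frac{18}{17}\,\omega\eps J\le0.76\,\eps\sqrt Q.
\end{equation}
Further, $(\sin y)/P\le1/p_+=1+\gamma M^2\le8/7$, and
\[
\int_0^L\kappa=2\log\frac\gamma{\gamma-\delta}\le2\log\frac1\eps.
\]
Since $\eps\log(1/\eps)\le\frac29\log\frac92<0.335$, we obtain
\begin{equation}\label{p3}
\int\frac\Gamma n|\phi|\sin^2y\le\frac{72}{119}\Big(2\eps\log\frac1\eps\Big)^{1/2}\eps\sqrt Q\,\alpha\le0.5\,\eps\sqrt Q\,\alpha.
\end{equation}
The last term to be estimated in \eqref{Gright} is handled by $\int P'|U|^2\le D/2\le Q/2$:
\begin{equation}\label{p4}
\int\frac\Gamma nP'|U||H|\le\sqrt{\eps/2}\;\eps Q\beta\le\frac13\eps Q\beta.
\end{equation}

Integrate \eqref{Gright}, and use Lemma \ref{super}, the bounds \eqref{Sig}--\eqref{p4}, and $2\alpha\beta\le\alpha^2+\beta^2$. We find
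\begin{align*}
\frac{G(x)}{\eps Q}&\le1.39+\frac43\Big(1+\frac\alpha{10}\Big)(0.76+0.5\alpha+0.55\beta)+\frac\beta3-\frac{\alpha^2}3-\frac{\beta^2}4\\
&\le2.41+(0.77\alpha-0.22\alpha^2)+(1.07\beta-0.21\beta^2)\\
&\le2.41+0.68+1.37<\frac92.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{main}
The von Neumann--Richtmyer profile is spectrally stable for every $\gamma>1$ and every strength $\delta\in(0,1)$.
\end{theorem}

\begin{proof}
By Theorem \ref{first}, it remains to contradict the assumptions of this section. On $[0,L]$ we have $|V-U|^2\le|U|^2+2G$, and $\int_0^Lh\le\log2$. Lemmas \ref{super} and \ref{sub} therefore give
\[
\int_{-L}^Lh|V-U|^2\le\Big(\frac34+\frac12+9\eps\log2\Big)Q<3Q.
\]
Let $\sigma=(V+T)(L)=S(L)/p_+$. By \eqref{ent} and $\int_{-L}^LPP'\le p_+^2/2$,
\[
|\sigma|\le\Big(\frac12\int_{-L}^Lh|V+U|^2\Big)^{1/2}\le\sqrt D+\sqrt{3Q/2}<\frac94\sqrt Q.
\]
Condition \eqref{right} says that $V=-MU+\eps\sigma$ at $x=L$. Using \eqref{G}, \eqref{par} and \eqref{budget}, we get
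\[
G(L)\ge-\R\,V\bar U(L)\ge M-\eps|\sigma|>M-\frac92M^2\sqrt D\ge\frac M2.
\]
But Lemma \ref{sub}, with \eqref{par} and \eqref{budget}, gives $G(L)\le9M^2D\le M/2$.
\end{proof}

\section{High-frequency bounds}

To pass from modes to the evolution we need a uniform resolvent bound. The estimates of this section hold for every shock. Constants may depend on $\gamma$, $\delta$ and $\eta$.

\begin{lemma}\label{garding}
There are an equivalent inner product $\langle\cdot,\cdot\rangle$ on $\cX$ and constants $c,C>0$ such that, for all $w$ in the domain of $\cL$,
\begin{equation}\label{gard}
\R\langle\cL w,w\rangle\le-c\|w\|^2-c\int_{-L}^Lr|u'|^2+C\int_{-L}^L|u|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=E/P+u$ and $z=(v,u,\theta)^T$. Let $\dot z$ be obtained from $\cL w$ by the same linear change of variables. From \eqref{lin}, $m\pp=\Gamma\theta-v-2hu'$ and
\[
A^0\dot z=-A^1z'+\big(0,\ (2hu')'+m'\pp,\ \Gamma h(\pp-\theta)\big)^T,
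\]
where
\[
A^0=\begin{pmatrix}1&0&0\\0&m&0\\0&0&\Gamma\end{pmatrix},\qquad
A^1=\begin{pmatrix}1&-1&0\\-1&m&\Gamma\\0&\Gamma&\Gamma\end{pmatrix}.
\]
In the layer we use the energy density $e^{-Kx}z^*A^0z$, with $K$ to be chosen. Since $hu'$ vanishes at the edges, integration by parts gives
\begin{multline*}
\R\int_{-L}^Le^{-Kx}z^*A^0\dot z\le-\frac12\Big[e^{-Kx}z^*A^1z\Big]_{-L}^L\\
+\int_{-L}^Le^{-Kx}\Big(-\frac K2z^*A^1z-h|u'|^2+C_1|z|^2+C_1K^2|u|^2\Big),
\end{multline*}
with $C_1$ independent of $K$. Because
\[
z^*A^1z=|v-u|^2+\Gamma|\theta+u|^2+(m-\gamma)|u|^2,
\]
a large $K$ makes the last integral at most $-c\int(|z|^2+r|u'|^2)+C\int|u|^2$.

For $\pm x>L$, expand $z$ in an $A^0$-orthonormal basis of eigenvectors of $(A^0)^{-1}A^1$. The coordinates satisfy $\dot z_i=-c_iz_i'$, where the $c_i\ne0$ are the characteristic speeds, and $z^*A^1z=\sum c_i|z_i|^2$. Give $|z_i|^2$ the weight $e^{\mp KL}e^{2\eta(|x|-L)}$ if it is incoming, and $e^{\mp KL}e^{-2\eta(|x|-L)}$ if it is outgoing. Each weight decreases in the direction of propagation. Integration by parts thus produces $-\eta|c_i|$ times the weighted integral of $|z_i|^2$, together with boundary terms at $\pm L$. These cancel the boundary terms from the layer, since $z$ is continuous.
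\end{proof}

We absorb the last term of \eqref{gard} by testing the momentum equation against a multiple of $\bar u$ to gain a factor of $|\lambda|$, as is done for isentropic Navier--Stokes shocks in \cite[Section 5]{BHRZ}.

\begin{theorem}\label{hf}
There are constants $C,R$ such that $\|w\|\le C\|(\lambda-\cL)w\|$ for all $w$ in the domain of $\cL$, whenever $\R\lambda\ge0$ and $|\lambda|\ge R$.
\end{theorem}

\begin{proof}
Let $f=(\lambda-\cL)w$ and $Z=\|w\|^2+\int r|u'|^2$, where integrals are over the layer. Lemma \ref{garding} gives
\begin{equation}\label{Z}
Z\le C\|f\|^2+C\int|u|^2.
\end{equation}
Multiplying $\lambda u+(u+\pp)'=f_2$ by $r\bar u$ and integrating by parts, we get
\[
|\lambda|\int r|u|^2\le C(\|f\|^2+Z).
\]
On the other hand, $(r\sin\omega x)'=\delta(2\cos^2\omega x-1)$, and so
\[
\delta\int|u|^2=2\delta\int|u|^2\cos^2\omega x+2\R\int r\bar uu'\sin\omega x\le C\sqrt Z\Big(\int r|u|^2\Big)^{1/2}.
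\]
Hence $\int|u|^2\le C|\lambda|^{-1/2}(\|f\|^2+Z)$. For large $|\lambda|$, \eqref{Z} yields $Z\le C\|f\|^2$.
\end{proof}

\section{Linearized evolution}

We use two standard theorems for an operator $A$ on a Hilbert space. By the Lumer--Phillips theorem \cite[Corollary II.3.20]{EN}, $A$ generates a $C_0$-semigroup if $\R\langle Aw,w\rangle\le C\langle w,w\rangle$ and $\lambda-A$ is onto for some $\lambda>C$. By the Gearhart--Pr\"uss theorem \cite[Theorem V.1.11]{EN}, a $C_0$-semigroup decays exponentially if the resolvent of its generator exists and is uniformly bounded on $\R\lambda>0$.

The translational mode $\hat w'=(-P',-P',2PP')$ satisfies $\Phi(\hat w')=0$. The functional $\mu(w)=\int_{\mathbb R}I(w)\,dx$ is bounded on $\cX$, and by \eqref{inc},
\begin{equation}\label{mass}
\mu(\hat w')=-(p_+-p_-)\Big(1+\gamma M+\Gamma\frac{p_-}{p_+}\Big)\ne0.
\end{equation}

\begin{theorem}\label{decay}
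For every $\gamma>1$, $\delta\in(0,1)$ and $\eta>0$, the operator $\cL$ generates a $C_0$-semigroup on $\cX$. There are $C,\nu>0$ such that
\[
\Big\|e^{t\cL}w_0-\frac{\mu(w_0)}{\mu(\hat w')}\,\hat w'\Big\|\le Ce^{-\nu t}\|w_0\|
\]
for all $w_0\in\cX$ and $t\ge0$.
\end{theorem}

\begin{proof}
Let $\R\lambda\ge0$ and $f\in\cX$. We solve $(\lambda-\cL)w=f$ as follows. Integrate each incoming component from infinity toward the layer. By Young's convolution inequality, the result lies in the required weighted space. This prescribes the values of $\Phi(w)$ at $-L$ and of $I(\Phi(w))$ at $L$.

By Lemma \ref{edge}(ii), the solutions in the layer with the prescribed flux at $-L$ form an affine line. The condition at $L$ is one affine equation on this line. Once it holds, we integrate the outgoing components from $L$ to the right and obtain an element of the domain.

If $\lambda\ne0$, the affine equation has exactly one solution, since a nonzero solution of the homogeneous problem would be an unstable mode, contrary to Theorem \ref{main}. Thus $\lambda-\cL$ is bijective. With Lemma \ref{garding}, this shows that $\cL$ generates a semigroup.

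For $w$ in the domain, $I(\Phi(w))\to0$ as $x\to\pm\infty$, so $\mu(\cL w)=0$. Hence $\cX_0=\ker\mu$ is invariant under the semigroup and its resolvents. By \eqref{mass}, $\cX=\cX_0\oplus\mathbb C\hat w'$.

If $\lambda=0$ and $f\in\cX_0$, then $\Phi(w)(x)=\int_{-\infty}^xf$, and the condition at $L$ holds automatically. The solutions differ by multiples of $\hat w'$, and exactly one of them lies in $\cX_0$. The resolvent of $\cL|_{\cX_0}$ therefore exists on the whole closed right half-plane. It is continuous there, and uniformly bounded by Theorem \ref{hf}. So the semigroup decays exponentially on $\cX_0$, and it fixes $\hat w'$.
\end{proof}

\begin{remark}
The theorem applies to all data with $e^{\eta|x|}w_0\in L^2$ and gives exponential convergence in $L^2$ on every bounded interval. Convergence in $L^2(\mathbb R)$ fails in general, because outgoing sound and entropy waves travel downstream undamped.
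\end{remark}

\appendix
\section{Mach number bounds}\label{machapp}

Assume $M<1/3$, $|U(L)|=1$ and \eqref{D}. We verify \eqref{par} and \eqref{budget}.

The bound on $\delta$ follows directly from \eqref{mach}. Since $1/\gamma=1-\eps$, that formula also gives
\[
\delta\eps=M^2(1+\delta)-(1-\delta)\le M^2(10\delta-8)\le2M^2\delta^3,
\]
where we used $1\ge9M^2$ and $\delta^3\ge3\delta-2\ge5\delta-4$. Hence $\gamma\le1/(1-2M^2)\le9/7$, and \eqref{par} is proved.

For $M\le1/3$ we have $(1+M)(4-5M)\le4(1-2M^2)$, so \eqref{D} implies
\[
D\le\frac{2(1-3M)}{4-5M}.
\]
The inequality $MD\le1/18$ follows from $108M^2-41M+4\ge0$, which holds because the discriminant is negative. The inequality $M^2D\le1/81$ follows from
\[
162M^2(1-3M)\le4-5M.
\]
Here the left side has its maximum $8/3$ at $M=2/9$, which settles the case $M\le4/15$. On $[4/15,1/3]$ the left side is decreasing and at most $2.304$, while the right side is at least $7/3$.

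\section{Solutions near the edges of the layer}

Write $\Phi(w)=(\Phi_1,\Phi_2,\Phi_3)$. The relations \eqref{lin} are equivalent to
\begin{equation}\label{inv}
\begin{gathered}
v=u+\Phi_1,\qquad E=\Phi_3+P\Phi_2-2Pu,\\
ru'-(\hv-\gamma P)u=g:=\Gamma\Phi_3+(\Gamma P-\hv)\Phi_2-P\Phi_1.
\end{gathered}
\end{equation}
In the layer the last equation reads $ru'-r'u=g$, and $r$ has simple zeros at $\pm L$.

\begin{lemma}\label{edge}
{\rm(i)} If $\Phi(w)\in H^1(-L,L)$, then $w$ and $ru'$ belong to $H^1(-L,L)$, and $ru'$ vanishes at $\pm L$. Elements of the domain of $\cL$ belong to $H^1_{\rm loc}(\mathbb R)$.

{\rm(ii)} Let $\lambda\in\mathbb C$ and $f\in L^2(-L,L)$. The solutions of $\lambda w+\Phi(w)'=f$ with $\Phi(w)\in H^1(-L,L)$ and with a prescribed value of $\Phi(w)$ at $-L$ form a one-dimensional affine space.

{\rm(iii)} If $f$ and the prescribed value are zero, then $w=O(r)$ as $x\to-L$.
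\end{lemma}

\begin{proof}
(i) Near an edge, put $\tilde u=u+g/r'$ and $g_1=(g/r')'\in L^2$. Then $(\tilde u/r)'=g_1/r$. By Hardy's inequality, the map $g_1\mapsto\int_s^1g_1(t)\,dt/t$ is bounded on $L^2(0,1)$. Hence $\tilde u/r\in L^2$, and $\tilde u'=r'\tilde u/r+g_1\in L^2$. It follows that $\tilde u\in H^1$ and that $\tilde u$ vanishes at the edge. The same is then true of $ru'=r'\tilde u$. The edge value $u=g/(\gamma P-\hv)$ agrees with the value that \eqref{inv} gives from outside, so elements of the domain are continuous.

(ii) On a short interval joining an edge to an interior point $x_1$, the general solution of $ru'-r'u=g$ is
\begin{equation}\label{u}
u(x)=r(x)\Big(a+\int_{x_1}^x\frac g{r^2}\Big),\qquad a\in\mathbb C.
\end{equation}
The second term is bounded by $C\sup|g|$, with $C$ independent of the length of the interval. For fixed $a$, formulas \eqref{inv} and \eqref{u} therefore express $w$ as a Lipschitz function of $\Phi$ in the supremum norm. If the interval is short enough, the integrated form of $\Phi'=f-\lambda w$, with $\Phi$ given at either endpoint, has a unique solution by the contraction mapping principle.

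At the left edge this gives one solution for each $a$. It continues uniquely through the interior, where the system is regular. It extends to the right edge by the same construction, with $\Phi(x_1)$ and $a=u(x_1)/r(x_1)$ now known.

(iii) Since $w$ is bounded, $\Phi=O(r)$, and \eqref{u} gives $w=O(r|\log r|)$. Then $\Phi=O(r^2|\log r|)$, so $g/r^2$ is integrable, and \eqref{u} gives $w=O(r)$.
\end{proof}

\end{document}
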